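\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\bl}{\mathsf{bl}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\Room}{\mathsf{Room}}
\newcommand{\Pat}{\mathsf{Pattern}}
\newcommand{\Thin}{\mathsf{Thin}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
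\newtheorem{remark}[theorem]{Remark}

\title{The scaling limit of directed fractal percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L_n$ be the largest number of surviving boxes on an up-right path in the $n$th generation of Mandelbrot's fractal percolation. For the planar dyadic model, Ganguly, Ginsburg and Jing showed that $L_n\le 2^ne^{-cn/\log n}$ with high probability, and predicted that $L_n=2^{\gamma n+o(n)}$ for some $\gamma\in(0,1)$. We prove a stronger form of this prediction for every dimension $d\ge2$, every branching rate $b\ge 2$, and every retention probability $p<1$ at which the process can survive. Namely, $b^{-\gamma n}L_n$ converges almost surely, and the limit is positive on survival. The point-to-point passage times converge uniformly under the same normalization. We identify $\gamma$ as the largest Hausdorff dimension of a monotone subset of the fractal, and show that $1-\gamma$ is comparable to $(1-p)^2$.
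\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In Bernoulli percolation a directed path can always collect a positive density of open sites. This fails when the environment has holes of every size. Avoiding the holes of one size requires a small change of slope, and a directed path cannot afford such changes at all scales. We determine the resulting growth law for the last passage time in the simplest environment of this kind.

\subsection{Fractal percolation}

Fix integers $d\ge 2$ and $b\ge2$, and let $p\in(0,1)$. Let $\Lambda_n$ be the set of \emph{level-$n$ boxes} $x+[0,b^{-n})^d\subset[0,1)^d$ with $x\in b^{-n}\Z^d$. To the boxes of levels $n\ge1$ attach i.i.d.\ Bernoulli$(p)$ variables $\omega_B$. The box $B$ is \emph{retained} if $\omega_B=1$ and \emph{deleted} otherwise. It \emph{survives} if neither it nor any of its ancestors is deleted. We write $A_n$ both for the set of surviving level-$n$ boxes and for their union, and put $A_\infty=\bigcap_n\overline{A_n}$.

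This model is due to Mandelbrot \cite{Man74}. The numbers $|A_n|$ of surviving boxes form a Galton--Watson process. Hence $A_\infty$ is nonempty with positive probability exactly when $p>b^{-d}$, and on this event $|A_n|^{1/n}\to b^dp$ almost surely. The Hausdorff dimension of $A_\infty$ is then $d+\log_bp$.

\subsection{Percolative properties}

For $p$ close to $1$, the set $A_\infty$ has macroscopic connected components with positive probability \cite{CCD88}. In the plane, however, it has no directed crossing for any $p<1$ \cite{Cha95,CPP97}, and its crossings have box dimension larger than one \cite{Cha96}. In every dimension it meets each rectifiable curve in a set of zero length \cite{BJJKP21}. These results leave open how much of the fractal a directed path can visit.

\subsection{Last passage percolation}

Write $x\preceq y$ if $x_i\le y_i$ for all $i$. An \emph{up-right path} in $\Lambda_n$ is a sequence of boxes with increments in $\{b^{-n}\mathbf e_1,\dots,b^{-n}\mathbf e_d\}$. The \emph{last passage time} $L_n$ is the largest number of boxes of $A_n$ on such a path. For $x\preceq y$ in $[0,1)^d$, let $L_n(x,y)$ be the same maximum over paths from the box containing $x$ to the box containing $y$.

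Ganguly, Ginsburg and Jing studied $L_n$ as a step towards last passage percolation in log-correlated fields \cite{GGN24}. Their bound is, to our knowledge, the best available one that holds for all $p$.

\begin{theorem}[\cite{GGJ26}]\label{t:ggj}
Let $d=b=2$ and $p\in(0,1)$. There are $c,c'>0$ such that $\P(L_n\ge2^ne^{-cn/\log n})\le e^{-c'n^{10}}$ for all large $n$.
\end{theorem}

They predicted that in every dimension $L_n=2^{\gamma n+o(n)}$, with an exponent $\gamma\in(0,1)$ that tends to zero as $p$ decreases. Our first result proves that the exponent exists and lies in $(0,1)$. It also shows that no correction to the pure power is needed.

\begin{theorem}\label{t:limit}
Let $d\ge2$, $b\ge2$ and $p\in(b^{-d},1)$. There is $\gamma=\gamma(d,b,p)\in(0,1)$ with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item The limit
\[
W=\lim_{n\to\infty}b^{-\gamma n}L_n
\]
exists almost surely and in $L^r$ for all $r<\infty$, and $W>0$ almost surely on $\{A_\infty\ne\varnothing\}$.
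\item Almost surely, $b^{-\gamma n}L_n(x,y)$ converges uniformly in $x\preceq y$ to a continuous function.
\item There are $c,C>0$ such that for all $n\ge0$ and $t\ge1$,
\[
\P(L_n>tb^{\gamma n})\le2\exp\bigl(-ct^{1/(1-\gamma)}\bigr),\qquad
\P(W>t)\ge\exp\bigl(-Ct^{1/(1-\gamma)}\bigr).
\]
\end{enumerate}
\end{theorem}

For comparison with Theorem \ref{t:ggj}, part (c) gives $\P(L_n>b^{(1+\gamma)n/2})\le2\exp(-cb^{n/2})$. Our second result describes the exponent, including its order of magnitude at both ends of the range of $p$.

\begin{theorem}\label{t:exponent}
In the setting of Theorem \ref{t:limit}, the following hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item There are $c,C>0$, depending only on $d$ and $b$, such that
\[
c(1-p)^2\le1-\gamma\le C(1-p)^2.
\]
\item We have $2^{1-d}(d+\log_bp)\le\gamma\le d+\log_bp$. In particular, $\gamma\to0$ as $p\downarrow b^{-d}$.
\item The exponent is continuous in $p$, and strictly increasing in both $p$ and $d$.
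\item Almost surely on $\{A_\infty\neq\varnothing\}$,
\[
\gamma=\max\{\dim_{\mathrm H}E:\ E\subset A_\infty\text{ is totally ordered by }\preceq\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The main diagonal carries $(bp)^n$ surviving boxes on average, so its exponent falls short of $1$ by order $1-p$. By part (a), an optimal path does much better when $p$ is near $1$. We do not obtain a closed formula for $\gamma$. An analogue of Theorem \ref{t:limit}(a), with an explicit exponent, is known for longest increasing subsequences of Brownian separable permutons \cite{ABBDS25}. That problem is a recursion of sums and maxima along a tree. Here the boxes in a common row compete for the same vertical displacement, and the total passage time satisfies no such recursion.
\end{remark}

\begin{remark}
We use up-right paths in all dimensions, as Theorem \ref{t:ggj} does in the plane. The paper \cite{GGJ26} also considers paths with steps $\mathbf e_d\pm\mathbf e_i$. We do not treat that variant.
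\end{remark}

\subsection{Proof ideas}

The proofs do not use Theorem \ref{t:ggj} or the absence of directed crossings.

\medskip\noindent
\textbf{Multiplicativity.} The ancestors of the boxes collected by a path form a tree, and there are only exponentially many trees of a given size. A union bound, as for greedy lattice animals \cite{CGGK93}, then gives $\E L_{n+m}\le C\,\E L_n\,\E L_m$. The reverse inequality holds for \emph{strict chains}, in which every coordinate increases at each step. Distance exponents were obtained from multiplicativity in a similar spirit in \cite{DS13}.

\medskip\noindent
\textbf{The cost of avoiding holes.} Along a line, the holes of a given size are about $(1-p)^{-1}$ boxes apart, so avoiding them changes the slope by about $1-p$. Slope changes at different scales are orthogonal, and the slope budget runs out after about $(1-p)^{-2}$ scales. That holes force a curve to bend is the idea behind \cite{BJJKP21}. We quantify it by a square function in the style of Jones \cite{Jon90} and a count of curves in the style of Leighton and Shor \cite{LS89}. The matching construction adds one perturbation per scale, as is done for other environments in \cite{GGN24,BSV26}.

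\medskip\noindent
\textbf{Rigidity.} Subsequential limits of the rescaled passage times solve a dynamic programming equation. We compare a supersolution of this equation with the largest multiple of a solution lying below it. If their total passage times differed, the difference could be collected in many small boxes along a geodesic, and the multiple could be increased. Improving an optimal comparison constant is the strategy of Gwynne and Miller \cite{GM21}, and we find the small boxes by resampling, following van den Berg and Kesten \cite{BK93}.

We use rigidity twice. It gives uniqueness of the limit. It also shows that adding a dimension strictly increases the exponent, which is the input needed for tightness in the next dimension. The proof is therefore an induction on $d$.

\subsection{Organization of the paper}

Section \ref{s:prelim} contains notation and the multiplicativity estimates. Section \ref{s:upper} proves that $1-\gamma\ge c(1-p)^2$. Theorem \ref{t:limit} is proved in Section \ref{s:limit}, and Theorem \ref{t:exponent} in Section \ref{s:exponent}.

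\section{Chains in fractal percolation and a priori estimates}\label{s:prelim}

To start the induction we also allow $d=1$ in Sections \ref{s:prelim}--\ref{s:limit}. Throughout, $p\in(b^{-d},1)$ and $q=1-p$.

\subsection{General notation}

Constants $c,C>0$ may depend on $d,b,p$ unless stated otherwise. Let $\cF_k$ be generated by the variables $\omega_B$ of levels at most $k$. If $X$ is a function of $\omega$, then $X_B$ denotes the same function of the variables attached to the strict descendants of $B$, with $B$ rescaled to the unit cube. The variables $(X_B)_{B\in\Lambda_k}$ are independent copies of $X$, and are independent of $\cF_k$.

We use the norm $\|X\|=\inf\{t>0:\E e^{|X|/t}\le2\}$. It satisfies
\begin{equation}\label{e:norm}
\E|X|\le\|X\|,\qquad \E X^2\le2\|X\|^2,\qquad
\Bigl\|\max_{i\le N}|X_i|\Bigr\|\le\log_2(2N)\max_{i\le N}\|X_i\|,
\end{equation}
where the last bound follows from Jensen's inequality. By uniform integrability,
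\begin{equation}\label{e:ui}
X_i\to0\text{ in probability and }\sup_i\E e^{t|X_i|}<\infty\text{ for all }t
\quad\Longrightarrow\quad\|X_i\|\to0.
\end{equation}

\subsection{Chains and last passage times}

Write $x\prec y$ if $x_i<y_i$ for all $i$. Let $\bl(B)$ and $\tr(B)$ be the lowest and highest corners of a box $B$. We order boxes of the same level by their lowest corners, so that $B\prec B'$ if and only if $\tr(B)\preceq\bl(B')$.

A \emph{chain} is a subset of $\Lambda_n$ totally ordered by $\preceq$, or equivalently a subset of an up-right path. It has at most $db^n$ elements. A \emph{strict chain} is totally ordered by $\prec$. The level-$k$ ancestors of a chain form a chain, and the elements with a given ancestor are consecutive.

Let $Q=[0,1]^d$. A \emph{rectangle} is a set $R=[x,y]=\prod_i[x_i,y_i]\subset Q$ with $x\preceq y$. Let $L_n(R)$ be the largest size of a chain in $A_n$ all of whose boxes meet $R$. Define $L_n^*(R)$ in the same way with strict chains, and put
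\[
S_n(R)=\sum_{k=0}^nL_k(R).
\]
Then $L_n([x,y])=L_n(x,y)$. We omit $R$ when $R=Q$, and write $a_n=\E L_n$ and $a_n^*=\E L_n^*$.

\subsection{Sums along chains}

The next lemma controls all chains at once.

\begin{lemma}\label{l:greedy}
Let $C_0=b^d+3$, and let $(X_B)_{B\in\Lambda_n}$ be independent copies of a variable $X\ge0$ with $\|X\|<\infty$. There is a variable $Z\ge0$ with $\P(Z>t)\le e^{-n-t}$ for all $t\ge0$ such that the following holds. For every rectangle $R$ and every chain $\pi\subset A_n$ whose boxes meet $R$,
\[
\sum_{B\in\pi}X_B\le\|X\|\,\bigl(C_0S_n(R)+Z\bigr).
\]
For an arbitrary chain $\pi\subset\Lambda_n$, the same bound holds with $2db^n$ in place of $S_n(R)$.
\end{lemma}

\begin{proof}
We may assume $\|X\|=1$. For nonempty $\pi\subset\Lambda_n$, let $\tau(\pi)\ge n+1$ be the number of vertices in the tree formed by $\pi$ and its ancestors. A tree is determined by listing the set of children of each vertex in breadth-first order. So at most $2^{b^ds}$ sets $\pi$ have $\tau(\pi)=s$. For each of them, Markov's inequality gives $\P(\sum_\pi X_B>C_0s+t)\le2^se^{-C_0s-t}$. Hence $Z=\max_\pi(\sum_\pi X_B-C_0\tau(\pi))_+$ satisfies
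\[
\P(Z>t)\le\sum_{s>n}e^{-2s-t}\le e^{-n-t}.
\]
In the two cases of the lemma we have $\tau(\pi)\le S_n(R)$ and $\tau(\pi)\le\sum_{k\le n}db^k\le2db^n$, respectively.
\end{proof}

\subsection{Multiplicativity}

Take a largest strict chain in $A_n$, and refine it optimally and independently inside each of its boxes. This gives
\begin{equation}\label{e:super}
a^*_{n+m}\ge a_n^*a_m^*,\qquad a_{n+m}\ge a_n^*a_m.
\end{equation}
By Fekete's lemma we may define
\begin{equation}\label{e:lambda}
\lambda=\lambda(d,p)=\lim_{n\to\infty}(a_n^*)^{1/n}=\sup_{n\ge1}(a_n^*)^{1/n},\qquad\gamma=\log_b\lambda.
\end{equation}
Clearly $\lambda$ is nondecreasing in $p$, and $\lambda\le b^dp$.

\begin{lemma}\label{l:growth}
We have $\lambda>1$.
\end{lemma}

\begin{proof}
Fix $j$. Given that a box survives, there is a fixed positive probability that each of the $b^j$ boxes on its main diagonal, $j$ levels down, has surviving descendants at all levels. On survival $|A_k|\to\infty$, so almost surely this happens in some box, and then $\liminf_nL_n^*\ge b^j$. Thus $L_n^*\to\infty$ with positive probability. By Fatou's lemma, $a_n^*>1$ for some $n$.
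\end{proof}

\begin{proposition}\label{p:sub}
There is $C_1$ such that for all $n\ge0$,
\[
\|L_n\|\le C_1a_n\qquad\text{and}\qquad\lambda^n\le C_1a_n.
\]
For $p\ge3/4$, the constant $C_1$ can be chosen independently of $p$.
\end{proposition}

\begin{proof}
Fix $k$ with $a_k^*\ge2$. One value of $k$ serves for all $p\ge3/4$, and the constants below depend only on $d,b,k$. By \eqref{e:super}, $a_{n+k}\ge2a_n$ and $a_{n+1}\ge pa_n\ge b^{-d}a_n$. Therefore $a_n\ge c$ and $\E S_n\le Ca_n$.

Let $N=b^{dk}$ and $t=\max\{2\|L_n\|,5N^2a_n\}$. Since $e^x-1\le\sqrt x\,e^x$ for $x\ge0$, the Cauchy--Schwarz inequality gives
\[
\E e^{L_n/t}-1\le\sqrt{2a_n/t}\le(\log2)/N.
\]
Now $L_{n+k}$ is at most a sum of $N$ independent copies of $L_n$, so $\|L_{n+k}\|\le t$. Dividing by $a_{n+k}\ge2a_n$, we get
\[
\frac{\|L_{n+k}\|}{a_{n+k}}\le\max\Bigl\{\frac{\|L_n\|}{a_n},\,3N^2\Bigr\}.
\]
The ratio is bounded for $n<k$, and the first claim follows by induction.

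Lemma \ref{l:greedy} with $X=L_m$ now gives $a_{n+m}\le\|L_m\|(C_0\E S_n+1)\le Ca_na_m$. Hence $a_{jn}^*\le a_{jn}\le(Ca_n)^j$. Taking $j$th roots and letting $j\to\infty$ proves the second claim.
\end{proof}

\section{A polynomial upper bound}\label{s:upper}

In this section we prove the following bound. Constants here do not depend on $p$.

\begin{proposition}\label{p:gap}
There is $c=c(d,b)>0$ such that $1-\gamma\ge cq^2$. In particular, $\lambda<b$.
\end{proposition}

By Proposition \ref{p:sub}, it is enough to make $b^{-n}a_n$ a small constant at a single depth $n$ of order $q^{-2}$.

\subsection{Counting nearly linear curves}

By a \emph{curve} we mean a map $g:[0,1]\to Q$ with nondecreasing coordinates and $\sum_ig_i(t)=dt$. Let $g^{(j)}$ be the linear interpolation of $g$ at the times $2^{-j}\Z$. Define
\[
\beta_j^2=\int_0^1\bigl|(g^{(j+1)}-g^{(j)})'\bigr|^2\,\mathrm dt,\qquad
\widehat\beta_J=\sum_{j\ge0}2^{-|j-J|/2}\beta_j.
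\]
The derivatives of the $g^{(j)}$ form a martingale bounded by $d$, so $\sum_j\beta_j^2\le d^2$. By Young's convolution inequality,
\begin{equation}\label{e:square}
\sum_{J\ge0}\widehat\beta_J^2\le36d^2.
\end{equation}
For a dyadic interval $I=[s,t]$, let $\Delta_I=g(\frac{s+t}2)-\frac12(g(s)+g(t))$. Then
\begin{equation}\label{e:midpoint}
\sum_{|I|=2^{-j}}|\Delta_I|^2=2^{-j-2}\beta_j^2.
\end{equation}

\begin{lemma}\label{l:code}
Let $1/\rho\ge4$ be an integer. There is $K_\rho$, depending only on $\rho$ and $d$, such that the following holds for all integers $J\ge0$ and all $r>0$. The curves with $\widehat\beta_J\le\rho^22^Jr$ can be split into at most $\exp(K_\rho2^J)$ classes. For each class there is a set $U\subset[0,1]$ of measure at least $1-9d\rho$ on which the function $t\mapsto\lfloor g(t)/r\rfloor\in\Z^d$ is the same for all $g$ in the class.
\end{lemma}

\begin{proof}
For a dyadic interval $I$ of length $2^{-J}$, let $e_I=\sup_I|g-g^{(J)}|$. Call $I$ \emph{rough} if $e_I>\rho r$. We have $e_I\le\sum_{j\ge J}\max_{I'}|\Delta_{I'}|$, where the maximum is over $I'\subset I$ of length $2^{-j}$. By \eqref{e:midpoint} and Minkowski's inequality,
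\[
\Bigl(\sum_Ie_I^2\Bigr)^{1/2}\le\sum_{j\ge J}2^{-j/2}\beta_j\le2^{-J/2}\widehat\beta_J\le\rho^22^{J/2}r.
\]
So the rough intervals have total length at most $\rho^2$. We classify curves by the following data:
\begin{enumerate}[label=(\roman*)]
\item the vectors $z(t)=\lfloor g(t)/(\rho r)\rfloor$ for $t\in2^{-J}\Z\cap[0,1]$;
\item the set of rough intervals;
\item the vectors $\lfloor g(t)/r\rfloor$ at the times $t\in\rho2^{-J}\Z$ that lie in non-rough intervals.
\end{enumerate}

We count (i) one dyadic generation at a time, noting that $z(0)$ and $z(1)$ are fixed. For $j<J$, the Cauchy--Schwarz inequality gives
\[
\sum_{|I|=2^{-j}}|\Delta_I|\le\beta_j\le2^{(J-j)/2}\rho^22^Jr.
\]
Hence, in each coordinate $i$, the $2^j$ integers $2z_i(\frac{s+t}2)-z_i(s)-z_i(t)$ associated with these intervals have absolute values summing to at most $4^{J-j}2^j$. There are at most $(C4^{J-j})^{2^j}$ such lists. Multiplying over $i$ and $j<J$ gives at most $e^{C2^J}$ choices for (i). There are at most $2^{2^J}$ choices for (ii). Let $\tilde g$ be the linear interpolation of $\rho rz$. On a non-rough interval,
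\begin{equation}\label{e:close}
|g_i-\tilde g_i|\le2\rho r\le r/2.
\end{equation}
So each integer in (iii) has at most two possible values given (i). This proves the bound on the number of classes.

Now fix a class, a non-rough interval $I$ and a coordinate $i$. Suppose first that $\tilde g_i$ increases by at least $r$ on $I$. Then it is within $2\rho r$ of $r\Z$ on at most a fraction $8\rho$ of $I$, and at all other times \eqref{e:close} determines $\lfloor g_i/r\rfloor$. Otherwise $g_i$ increases by less than $2r$ on $I$. By monotonicity, (iii) then determines $\lfloor g_i/r\rfloor$ outside two subintervals of length $\rho|I|$. We obtain $U$ by discarding these exceptional sets and the rough intervals.
\end{proof}

\subsection{Multiscale analysis}

\begin{proof}[Proof of Proposition \ref{p:gap}]
Let $\ell_k(g)$ be the measure of $\{t:g(t)\in A_k\}$, which is nonincreasing in $k$. Given a chain in $\Lambda_n$, take a curve that follows lattice edges through the lowest corners of its boxes. This curve spends time at least $b^{-n}/d$ in each of those boxes. Thus
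\begin{equation}\label{e:curve}
L_n\le db^n\sup_g\ell_n(g).
\end{equation}

Fix $\e\in(0,1)$. Choose $\rho$ with $9d\rho\le\e/2$, and put $\eta=\e/(32K_\rho)$. Let $n=\lceil C_\e q^{-2}\rceil$, where $C_\e$ is large in terms of $\e$ and $d$. For $n/2<k\le n$, set
\[
r_k=b^{-k},\qquad J_k=\lfloor\log_2(\eta q/r_k)\rfloor.
\]
The $J_k$ are distinct. Since $q\ge n^{-1/2}$, they are nonnegative when $C_\e$ is large. Call a curve \emph{$k$-smooth} if $\widehat\beta_{J_k}\le\rho^22^{J_k}r_k$. By \eqref{e:square}, any curve fails to be $k$-smooth for at most $144d^2(\rho^2\eta q)^{-2}\le n/4$ values of $k$.

Fix $k$, condition on $\cF_{k-1}$, and consider one class of $k$-smooth curves from Lemma \ref{l:code}. For $B\in\Lambda_k$, let $m_B\le r_k$ be the measure of $\{t\in U:g(t)\in B\}$. This number depends only on the class. If $\sum_{B\subset A_{k-1}}m_B\ge\e/2$, the Chernoff bound gives
\[
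\P\Bigl(\sum_{B\subset A_{k-1}}m_B(1-\omega_B)<\frac{\e q}4\Bigm|\cF_{k-1}\Bigr)\le\exp\Bigl(-\frac{\e q}{16r_k}\Bigr).
\]
There are at most $\exp(\e q/(32r_k))$ classes. So outside an event of probability at most $\sum_{k>n/2}\exp(-\e qb^k/32)\le\e$, the following holds for all $n/2<k\le n$ and all $k$-smooth curves $g$:
\[
\ell_{k-1}(g)\ge\e\quad\Longrightarrow\quad\ell_{k-1}(g)-\ell_k(g)\ge\e q/4.
\]
A curve with $\ell_n(g)\ge\e$ would then lose at least $\e q/4$ at each of at least $n/4$ levels. This is impossible, because $n\e q/16>1$. By \eqref{e:curve} we conclude that $a_n\le2d\e b^n$.

For $p\ge3/4$, take $\e=1/(4dC_1)$. Proposition \ref{p:sub} gives $\lambda^n\le b^n/2$, and hence $1-\gamma\ge(\log_b2)/n\ge cq^2$. The case $p<3/4$ follows by monotonicity in $p$.
\end{proof}

\section{The scaling limit}\label{s:limit}

A \emph{level-$m$ slab} is a set $\{x:jb^{-m}\le x_i<(j+1)b^{-m}\}$ with $j\in\Z$. Let $\Phi_m$ be the largest size of a chain in $A_m$ that lies in a single level-$m$ slab. Until Section \ref{s:induction} we assume that slabs grow more slowly than the whole cube:
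\begin{equation}\label{e:A}\tag{A}
\text{there are $\nu<\lambda$ and $C$ such that $\|\Phi_m\|\le C\nu^m$ for all $m$.}
\end{equation}
We show there that \eqref{e:A} always holds. Put $D_n(R)=\lambda^{-n}L_n(R)$ and $W_n=D_n(Q)$.

\subsection{Tightness}

We first compare chains with strict chains.

\begin{lemma}\label{l:strict}
There are $c,C>0$ such that the following hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item For all $n$ and $t\ge0$, we have $c\le\E W_n\le\|W_n\|\le C$ and $\P(W_n>t)\le2\exp(-ct^{1/(1-\gamma)})$.
\item For every rectangle $R$ and every event $\cH$,
\[
\limsup_n\lambda^{-n}\E[S_n(R);\cH]\le C\limsup_n\lambda^{-n}\E[L_n^*(R);\cH].
\]
\item If $W_n\to W$ almost surely, then $\liminf_n\lambda^{-n}L_n^*\ge cW$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:A}, fix $m\ge1$ with $C_0\|\Phi_m\|\lambda^{-m}\le\frac12(1-\lambda^{-1})$. Split a chain attaining $L_{n+m}(R)$ into blocks according to level-$n$ ancestors. If the first and last boxes of a block share a coordinate, then the block lies in a slab. Its size is then at most $\Phi_{m,B}$, where $B$ is its ancestor. The last boxes of all the other blocks form a strict chain, and each block has at most $db^m$ elements. By Lemma \ref{l:greedy},
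\begin{equation}\label{e:strict}
D_{n+m}(R)\le db^m\lambda^{-n-m}L^*_{n+m}(R)+\tfrac12(1-\lambda^{-1})\lambda^{-n}\bigl(S_n(R)+Z_n\bigr).
\end{equation}
Here $\E Z_n\le1$, and $Z_n=0$ for all large $n$ almost surely. Note also that
\[
(1-\lambda^{-1})\lambda^{-n}S_n(R)=\sum_{k\le n}(1-\lambda^{-1})\lambda^{k-n}D_k(R),
\]
and that these geometric weights sum to less than $1$.

Since $a_n^*\le\lambda^n$, taking expectations in \eqref{e:strict} gives $\E W_{n+m}\le C+\frac12\max_{k\le n}\E W_k$. So $\E W_n$ is bounded, and Proposition \ref{p:sub} gives the first part of (a). For $j\le n$, apply the second bound of Lemma \ref{l:greedy} at level $j$ with $X=L_{n-j}$. This gives
\[
\P\bigl(W_n>C(b/\lambda)^j\bigr)\le e^{-b^j}.
\]
The same bound holds for $j>n$, because $L_n\le db^n$. As $b/\lambda=b^{1-\gamma}>1$, this proves (a).

For (b), multiply \eqref{e:strict} by $\1_\cH$, take expectations and then the upper limit. The last term contributes at most half of the finite number $\limsup_n\E[D_n(R);\cH]$, and can be absorbed on the left. For (c), the last term of \eqref{e:strict} with $R=Q$ tends to $W/2$ almost surely.
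\end{proof}

\subsection{Subsequential limits}

We next set up the dynamic programming equation.

\begin{definition}[Fields and itineraries]
A \emph{field} is a family of measurable functions $F(R)\ge0$ of $\omega$, indexed by rectangles, that is nondecreasing under inclusion and has $\E F(Q)<\infty$. For $R\subset\overline B$, we write $F_B(R)$ for its value after rescaling $B$, its environment and $R$ to the unit cube. An inequality between fields is meant to hold almost surely, for all rectangles simultaneously.

A \emph{level-$k$ itinerary in $R$} is a finite, possibly empty sequence $\cI=(B_i,R_i)_i$. Here the $B_i\in A_k$ are distinct, and
\[
R_i=[x^i,y^i]\subset R\cap\overline{B_i},\qquad x^i\in B_i,\qquad y^i\preceq x^{i+1}.
\]
In particular, the $B_i$ form a chain and meet $R$. We define
\[
F[\cI]=\lambda^{-k}\sum_iF_{B_i}(R_i),\qquad \T_kF(R)=\sup_{\cI}F[\cI].
\]
\end{definition}

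With this notation,
\begin{equation}\label{e:dp}
D_{n+k}=\T_kD_n.
\end{equation}
Indeed, chains chosen in the entries of an itinerary concatenate to a chain. Conversely, take a chain whose boxes meet $R$, and mark the lowest point of $R$ in each of its boxes. The first and last marked points in each level-$k$ box define an itinerary that accounts for the whole chain.

Let $\Thin_m(F)$ be the supremum of $F(R)$ over rectangles having a side shorter than $2b^{-m}$.

\begin{lemma}\label{l:compact}
There are $n_i\to\infty$ and fields $(D^j)_{j\in\Z}$ such that for every $j$, $\sup_R|D_{n_i+j}(R)-D^j(R)|\to0$ almost surely and in the norm $\|\cdot\|$. These fields have the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item Each $D^j([x,y])$ is almost surely continuous in $(x,y)$, and $D^{j+k}=\T_kD^j$.
\item The variables $D^j(Q)$ satisfy the bounds of Lemma \ref{l:strict}(a).
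\item As $m,M\to\infty$, we have $\sup_j\|\Thin_m(D^j)+D^j(Q)\1_{D^j(Q)>M}\|\to0$.
\item There is $C_2$ such that for all $j$, all $R$ and all $\cH\in\bigcup_h\cF_h$,
\[
\limsup_k\lambda^{-k}\E[S_k(R);\cH]\le C_2\,\E[D^j(R);\cH].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\ge m\ge1$, let $\lambda^nO_{n,m}$ be the largest size of a chain in $A_n$ that lies in one level-$m$ slab. Then $\lambda^nO_{n,m}\le\Phi_m\max_{B\in\Lambda_m}L_{n-m,B}$, and the two factors are independent. By \eqref{e:A} and \eqref{e:norm},
\begin{equation}\label{e:modulus}
\E O_{n,m}\le Cm(\nu/\lambda)^m.
\end{equation}
We have $\Thin_m(D_n)\le3O_{n,m}$. Suppose that the corners of $R$ and $R'$ differ by at most $b^{-m}$ in each coordinate. The level-$n$ boxes that meet $R$ but not $R'$ are covered by $4d$ level-$m$ slabs. Hence
\begin{equation}\label{e:equi}
|D_n(R)-D_n(R')|\le4d\,O_{n,m}.
\end{equation}

Next we use the Efron--Stein inequality \cite[Theorem 3.1]{BLM13}. It states that $\operatorname{Var}X\le\sum_i\E(X-X^{(i)})_+^2$, where $X$ is a function of independent inputs and $X^{(i)}$ is obtained by resampling the $i$th input. Condition on $\cF_k$, where $1\le k\le n$, and take as inputs the environments inside the boxes $B\in\Lambda_k$. Resampling $B$ lowers $L_n(R)$ by at most the number of boxes that a fixed optimal chain has in $B$. Therefore, by Cauchy--Schwarz and \eqref{e:norm},
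\begin{equation}\label{e:es}
\E\bigl(D_n(R)-\E[D_n(R)\mid\cF_k]\bigr)^2
\le\lambda^{-2n}\,\E\Bigl[L_n\max_{B\in\Lambda_k}L_{n-k,B}\Bigr]\le Ck\lambda^{-k}.
\end{equation}

Consider the metric $\E\sup_R|F(R)-F'(R)|$. By \eqref{e:modulus}--\eqref{e:es}, all $D_n$ with $n$ large lie within any prescribed distance of a bounded subset of a finite-dimensional space. To see this, first restrict to a finite net of rectangles, and then condition on a fixed $\cF_k$. So $(D_n)$ is totally bounded. A diagonal argument gives almost sure uniform convergence along $n_i+j$ for all $j$. Since $1/(1-\gamma)>1$, Lemma \ref{l:strict}(a) and \eqref{e:ui} give convergence in norm.

Parts (a) and (b) follow by passing to the limit in \eqref{e:dp}, \eqref{e:equi} and Lemma \ref{l:strict}(a). Part (c) follows from (b), \eqref{e:modulus} and \eqref{e:ui}.

For (d), choose a strict chain attaining $L_k^*(R)$ in an $\cF_k$-measurable way, and remove its first and last boxes. The remaining boxes $B$ have $\overline B\subset R$, so the pairs $(B,\overline B)$ form an itinerary. Once $\cH\in\cF_k$, parts (a) and (b) give
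\[
\E[D^j(R);\cH]\ge c\lambda^{-k}\,\E[L_k^*(R)-2;\cH].
\]
Now apply Lemma \ref{l:strict}(b).
\end{proof}

\subsection{Rigidity}

We fix the fields $D^j$ of Lemma \ref{l:compact}. The following proposition is the main step of the proof.

\begin{proposition}\label{p:rigid}
Let $(G^j)_{j\in\Z}$ be fields with $G^{j+k}\ge\T_kG^j$ for all $j\in\Z$ and $k\ge1$. Then there is a constant $\kappa\ge0$ such that $G^j\ge\kappa D^j$ for all $j$, and
\[
G^j(Q)-\kappa D^j(Q)\to0\quad\text{in probability as }j\to-\infty.
\]
\end{proposition}

\begin{proof}
Let $\kappa$ be the largest constant such that $G^j\ge\kappa D^j$ for all $j$. It is finite because $\E D^0(Q)>0$. We assume that the convergence fails, and show that $\kappa$ can be increased.

\medskip\noindent
\textbf{Step 1: Choosing the parameters.}
By our assumption, Lemma \ref{l:compact}(b) and the Paley--Zygmund inequality, there are $\delta,w,w'>0$ and an infinite set $\mathcal J$ of negative integers such that for $i\in\mathcal J$,
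\begin{equation}\label{e:types}
\P\bigl(w\le D^i(Q)\le w'\bigr)\ge\delta,\qquad
\P\bigl(D^i(Q)\le w',\ G^i(Q)\ge\kappa D^i(Q)+\delta\bigr)\ge\delta.
\end{equation}
Choose $m$ and $M$ so that the supremum in Lemma \ref{l:compact}(c) is at most $1/(2C_0C_2)$. Since $\lambda<b$, we can then choose $\ell>m$ so that $N=b^{\ell-m}$ satisfies
\begin{equation}\label{e:N}
Nw/2\ge2M\lambda^\ell+4w'.
\end{equation}

Now fix $j\in\Z$, a rectangle $R$ with $b$-adic corners, and $\cH\in\cF_h$. Let $k\ge h$ be such that $K=k+\ell$ satisfies $j-K\in\mathcal J$. Write $F=D^{j-K}$ and $G=G^{j-K}$. Below, all itineraries are of level $K$ in $R$, and the \emph{weight} of $\cI$ is $F[\cI]$. The supremum of all weights is $D^j(R)$. By continuity of $F$, all suprema below can be restricted to $b$-adic endpoints, so they are measurable.

\medskip\noindent
\textbf{Step 2: Many boxes leave room for a detour.}
Let $\sv\in\Lambda_{k+m}$, and let $\su\in\Lambda_k$ be its ancestor. Let $\Opt(\su)$ be the supremum of the weights of itineraries that use no box inside $\su$. Let $\Opt(\su,\sv)$ be the same supremum under the further condition that each entry has $y^i\preceq\bl(\sv)$ or $x^i\succeq\tr(\sv)$. Define
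\[
\Room(\sv)=\bigl\{\su\in A_k,\ \ \overline\sv\subset R,\ \ \Opt(\su,\sv)\ge\Opt(\su)-2M\lambda^{-k}\bigr\}.
\]
This event does not depend on the variables attached to the strict descendants of $\su$.

Take an itinerary of weight at least $D^j(R)-M\lambda^{-k}$. Its entries inside a given $\su\in\Lambda_k$ form a consecutive block. Let $R_\su\subset\overline\su$ be the rectangle spanned by the first and last endpoints of the block. As $D^{j-k}=\T_\ell F$, the block has weight at most $\lambda^{-k}D^{j-k}_\su(R_\su)$.

Suppose that $D^{j-k}_\su(\overline\su)\le M$ and that all sides of $R_\su$ are at least $2b^{-k-m}$. Then $R_\su$ contains the closure of some $\sv\in\Lambda_{k+m}$. The block has weight at most $M\lambda^{-k}$, and removing it shows that $\Room(\sv)$ occurs. In every other case the block has weight at most $\lambda^{-k}Y_\su$, where
\[
Y=\Thin_m(D^{j-k})+D^{j-k}(Q)\1_{D^{j-k}(Q)>M}.
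\]
The visited boxes $\su$ form a chain in $A_k$ and meet $R$. So Lemma \ref{l:greedy} gives
\[
\lambda^kD^j(R)\le M+M\sum_{\sv}\1_{\Room(\sv)}+\frac{C_0S_k(R)+Z}{2C_0C_2}.
\]
Take expectations on $\cH$ and use Lemma \ref{l:compact}(d). Along the admissible values of $k$ we obtain
\begin{equation}\label{e:room}
\liminf_k\lambda^{-k}\sum_\sv\P(\Room(\sv)\cap\cH)\ge\frac1{2M}\,\E[D^j(R);\cH].
\end{equation}

\medskip\noindent
\textbf{Step 3: A pattern that attracts the geodesic.}
Let $\sfc_1\prec\dots\prec\sfc_N$ be the level-$K$ boxes on the main diagonal of $\sv$. Let $\Pat(\sv)$ be the event that:
\begin{itemize}
\item among the descendants of $\su$ of levels $k+1,\dots,K$, exactly the $\sfc_i$ and their ancestors are retained;
\item for odd $i$, we have $w\le F_{\sfc_i}(\overline{\sfc_i})\le w'$;
\item for even $i$, we have $F_{\sfc_i}(\overline{\sfc_i})\le w'$ and $G_{\sfc_i}(\overline{\sfc_i})\ge\kappa F_{\sfc_i}(\overline{\sfc_i})+\delta$.
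\end{itemize}
This event is independent of $\Room(\sv)\cap\cH$. By \eqref{e:types}, its probability is at least a constant $c_1>0$ that does not depend on $j,R,\cH$ or $k$. For each $\su$, it occurs for at most one $\sv\subset\su$.

Suppose that $\Room(\sv)\cap\Pat(\sv)$ occurs. We can insert all the entries $(\sfc_i,\overline{\sfc_i})$ into any itinerary admitted in $\Opt(\su,\sv)$. By \eqref{e:N},
\[
D^j(R)\ge\Opt(\su)-2M\lambda^{-k}+\tfrac12Nw\lambda^{-K}\ge\Opt(\su)+4w'\lambda^{-K}.
\]
Let $\cI$ be any itinerary of weight greater than $D^j(R)-w'\lambda^{-K}$. Its block in $\su$ must then have weight greater than $3w'\lambda^{-K}$, so it uses at least four of the $\sfc_i$. Let $\sfc_s$ and $\sfc_t$ be the first and last of these. Replace the entries strictly between them by the entries $(\sfc_i,\overline{\sfc_i})$ with $s<i<t$. The result is an itinerary, and its weight has not decreased, since $F$ is monotone. As $t\ge s+3$, it contains an entry $(\sfc_i,\overline{\sfc_i})$ with $i$ even.

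\medskip\noindent
\textbf{Step 4: Improving the constant.}
Make this replacement for every $\sv$ for which $\Room(\sv)\cap\Pat(\sv)$ occurs. The replacements take place in different blocks, so they produce an itinerary $\cI'$. We have $G^j(R)\ge G[\cI']$ and $G\ge\kappa F$. Letting the weight of $\cI$ tend to $D^j(R)$, we get
\[
G^j(R)\ge\kappa D^j(R)+\delta\lambda^{-K}\sum_\sv\1_{\Room(\sv)\cap\Pat(\sv)}.
\]
Take expectations on $\cH$, use independence, and let $k\to\infty$. By \eqref{e:room},
\[
\E[G^j(R);\cH]\ge(\kappa+c_2)\,\E[D^j(R);\cH],\qquad c_2=\frac{\delta c_1}{2M\lambda^\ell}.
\]
The events $\cH$ form an algebra generating $\sigma(\omega)$, and $c_2$ does not depend on $j,R,\cH$. Hence almost surely $G^j(R)\ge(\kappa+c_2)D^j(R)$ for all $j$ and all $b$-adic $R$. By monotonicity of $G^j$ and continuity of $D^j$, this extends to all rectangles with nonempty interior. On the remaining rectangles $D^j$ vanishes, by Lemma \ref{l:compact}(c). This contradicts the choice of $\kappa$.
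\end{proof}

\subsection{Convergence}

\begin{proposition}\label{p:converge}
There is a continuous field $D$ such that $D^j=D$ for all $j$, and $D_n\to D$ uniformly almost surely.
\end{proposition}

\begin{proof}
Apply Proposition \ref{p:rigid} with $G^j=D^{j+1}$, and again with $G^j=D^{j-1}$. This gives constants $\kappa,\kappa'$ such that
\[
D^{j+1}\ge\kappa D^j,\qquad D^j\ge\kappa'D^{j+1}.
\]
Both differences, evaluated at $Q$, tend to zero in probability as $j\to-\infty$. Hence $(1-\kappa\kappa')D^j(Q)\to0$ in probability, and Lemma \ref{l:compact}(b) forces $\kappa\kappa'=1$. Thus $D^{j+1}=\kappa D^j$ for all $j\in\Z$. Since $c\le\E D^j(Q)\le C$, we have $\kappa=1$. So all $D^j$ equal one field $D$, and $\T_kD=D$ for all $k$.

Given $\e>0$, Lemma \ref{l:compact} provides $m\ge1$ such that $X=\sup_R|D_m(R)-D(R)|$ has $\|X\|\le\e$. We compare $D_{k+m}=\T_kD_m$ with $D=\T_kD$. By Lemma \ref{l:greedy} and the Borel--Cantelli lemma, almost surely for all large $k$,
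\[
\sup_R|D_{k+m}(R)-D(R)|\le\lambda^{-k}\max_{\text{chains }\pi\subset A_k}\sum_{B\in\pi}X_B\le C_0\e\lambda^{-k}S_k\le C\e\max_{i\le k}W_i.
\]
Taking $C\e\le1/2$ shows that $\sup_nW_n<\infty$ almost surely. Letting $\e\to0$ along a sequence then proves the convergence.
\end{proof}

\subsection{Induction on the dimension}\label{s:induction}

A second use of rigidity removes assumption \eqref{e:A}.

\begin{lemma}\label{l:monotone}
Assume \eqref{e:A} for $(d,p)$. Let $(d',p')$ be either $(d+1,p)$, or $(d,p')$ with $p<p'<1$. Then $\lambda(d',p')>\lambda(d,p)$.
\end{lemma}

\begin{proof}
We build an environment $\omega'$ with parameters $(d',p')$ from $\omega$ and independent Bernoulli variables $\xi$. In the first case, let $\iota(x)=(x,x_d)$, and for $B=I_1\times\dots\times I_d$ let $\iota(B)=B\times I_d$. Put $\omega'_{\iota(B)}=\omega_B$, and use $\xi$ on all other boxes. In the second case, let $\iota$ be the identity and put $\omega'_B=\max\{\omega_B,\xi_B\}$. In both cases $\iota$ preserves the orders $\preceq$ and $\prec$, and maps surviving boxes to surviving boxes. Moreover, the coupling inside $\iota(B)$ is a rescaled copy of the whole coupling.

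Write $\lambda=\lambda(d,p)$, and suppose that $\lambda(d',p')\le\lambda$. Let $\widetilde L_n^*$ denote the strict passage time in $\omega'$, and define
\[
G([x,y])=\E_\xi\Bigl[\liminf_n\lambda^{-n}\widetilde L_n^*([\iota x,\iota y])\Bigr],
\]
where only $\xi$ is integrated. By Fatou's lemma and \eqref{e:lambda}, $\E G(Q)\le1$, so $G$ is a field. Since $\widetilde L_n^*\ge L_n^*$, Proposition \ref{p:converge} and Lemma \ref{l:strict}(c) give $\E G(Q)>0$.

Given an itinerary for $\omega$, take in each $\iota(B_i)$ a strict chain whose boxes meet $[\iota x^i,\iota y^i]$. After the first box of each is removed, these concatenate to a strict chain. The number of removed boxes does not grow with $n$, so $G\ge\T_kG$. Proposition \ref{p:rigid} with $G^j=G$ now yields $G(Q)=\kappa D(Q)$ almost surely. In particular, $G(Q)=0$ almost surely on $\{A_1=\varnothing\}$.

However, with some probability $c>0$, all level-one boxes are deleted in $\omega$ while a prescribed level-one box is retained in $\omega'$. (In the first case, prescribe a box outside the image of $\iota$.) This event is independent of the deeper levels. Hence $\E[G(Q);A_1=\varnothing]\ge c\lambda^{-1}\E G(Q)>0$, a contradiction.
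\end{proof}

\begin{proposition}\label{p:A}
Assumption \eqref{e:A} holds for all $d\ge1$ and $p\in(b^{-d},1)$.
\end{proposition}

\begin{proof}
For $d=1$ we have $\Phi_m\le1$, and $\lambda>1$. Let $d\ge2$, and assume the claim in dimension $d-1$. Each of the $db^m$ level-$m$ slabs meeting $[0,1)^d$ carries a copy of the $(d-1)$-dimensional model of depth $m$. By \eqref{e:norm}, it suffices to bound the norm of the passage time in that model by $C\mu^m$ for some $\mu<\lambda(d,p)$.

If $b^{d-1}p>1$, then $\mu=\lambda(d-1,p)$ works by Lemmas \ref{l:strict}(a) and \ref{l:monotone}. Otherwise choose $p'\in(p,1)$ with $1<b^{d-1}p'<\lambda(d,p)$. The mean passage time for $(d-1,p')$ is at most $(b^{d-1}p')^m$. So $\mu=b^{d-1}p'$ works, by monotonicity and Proposition \ref{p:sub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limit}]
Lemma \ref{l:growth} and Proposition \ref{p:gap} give $\gamma\in(0,1)$. Propositions \ref{p:converge} and \ref{p:A} give the almost sure convergence in (a) and (b), with $W=D(Q)$. Lemma \ref{l:strict}(a) gives the upper bound in (c), the convergence in $L^r$, and $\E W>0$.

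Since $W\ge\lambda^{-k}W_B$ for every $B\in A_k$, we have $\P(W=0\mid\cF_k)\le\P(W=0)^{|A_k|}$. This tends to zero on survival, so $W>0$ almost surely on that event.

Finally, fix $w>0$ with $\P(W>w)>0$. With probability at least $p^{2b^k}\P(W>w)^{b^k}$, all $b^k$ diagonal boxes $B$ of level $k$ survive and have $W_B>w$. On this event $W>wb^{(1-\gamma)k}$. This gives the lower bound in (c).
\end{proof}

\section{Properties of the exponent}\label{s:exponent}

The main remaining task is the upper bound on $1-\gamma$.

\subsection{Constructing paths for $p$ close to one}

At each scale we steer the path around the holes by moving between four parallel lanes. With four lanes the path can pass any three holes without switching, so it can make its switches in long gaps.

\begin{proposition}\label{p:lower}
For $d=2$ there is $C=C(b)$ such that $1-\gamma\le Cq^2$.
\end{proposition}

\begin{proof}
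Constants in this proof depend only on $b$. Extend the environment to $[0,1)\times\R$ by independent copies. Let $N=b^5\ge32$ and $h_k=N^{-k}$. Call a box of side $h_k$ \emph{spoiled} if one of its descendants in the next five levels is deleted. These events are independent over all boxes and all $k\ge0$, and each has probability at most $Cq$. A point that lies in no spoiled box for $k<n$ lies in a surviving box of level $5n$.

\medskip\noindent
\textbf{Step 1: The perturbation at one scale.}
Start with $f_0(t)=t$. Suppose that $f_k:[0,1]\to\R$ has been built from the levels up to $5k$, and write $h=h_k$. For $0\le i<N^k$ and $l\in\{0,1,2,3\}$, \emph{lane $l$ of column $i$} consists of the eight boxes of side $h$ above $[ih,(i+1)h)$ whose row indices lie in
\[
\lfloor f_k(ih)/h\rfloor+8l+\{-4,\dots,3\}.
\]
A lane is \emph{blocked} if it contains a spoiled box. Given $f_k$, the lanes are blocked independently, with a common probability at most $Cq$. Extend this array to all $i\ge N^k$ by independent auxiliary variables.

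Call a column \emph{lost} if at least two of its lanes are blocked. This has probability at most $Cq^2$. Let $x_1<x_2<\cdots$ be the columns with exactly one blocked lane. Their gaps are independent geometric variables with a parameter $s\le Cq$.

For each $j\ge1$, call the longer of $[x_{2j-1},x_{2j}]$ and $[x_{2j},x_{2j+1}]$ the \emph{$j$th ramp}, taking the first in case of a tie. Removing the interiors of the ramps from $[0,\infty)$ leaves closed intervals, each containing at most three of the $x_i$. On each such interval, let $\psi$ equal the lowest lane number that is unblocked in those columns. Interpolate $\psi$ linearly on the ramps, and set
\[
\phi_k(t)=8h\,\psi(t/h)\in[0,24h],\qquad f_{k+1}=f_k+\phi_k.
\]
Suppose that column $i$ is not lost. Then either no lane is blocked there, or $\psi(i)$ is the number of an unblocked lane. In both cases,
\begin{equation}\label{e:safe}
\text{no point of $[ih,(i+1)h)\times[f_{k+1}(ih)-3h,\,f_{k+1}(ih)+3h]$ lies in a spoiled box of side $h$.}
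\end{equation}

\medskip\noindent
\textbf{Step 2: The total change of slope.}
For independent geometric variables $g,g'$ with parameter $s$, we have $\P(\max\{g,g'\}=u)\le2\P(g=u)\,su$. Hence $\E[1/\max\{g,g'\}]\le2s$. Let $V_k$ be the sum of the absolute slopes of $\phi_k$ over the ramps with $x_{2j-1}<N^k$. The expected number of these ramps is at most $sN^k$, and the length of the $j$th ramp is independent of $x_{2j-1}$. Therefore
\[
\E V_k\le48s^2N^k\le Cq^2N^k.
\]
For $j\le k$, integrating over each ramp of $\phi_j$ gives $|\int_0^1\phi_j'\phi_k'|\le24h_kV_j$. So $f=f_n$ satisfies
\begin{equation}\label{e:energy}
\E\int_0^1(f'-1)^2\le Cq^2\sum_{j\le k<n}N^{j-k}\le Cnq^2.
\end{equation}

\medskip\noindent
\textbf{Step 3: Extracting a strict chain.}
Let $U$ be the set of $t\in[0,1)$ that lie in no lost column for $k<n$ and satisfy
\begin{equation}\label{e:slope}
|f(t')-f(t)-(t'-t)|\le\tfrac12|t'-t|\qquad\text{for all }t'\in[0,1].
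\end{equation}
By \eqref{e:energy} and the Hardy--Littlewood maximal inequality in $L^2$, we have $\E|U|\ge1-Cnq^2$. Take $n=\lfloor cq^{-2}\rfloor$, with $c$ so small that $\E|U|\ge1/2$. We may assume $n\ge1$, since otherwise $q^2>c$ and the proposition is trivial.

Let $t\in U$ lie in column $i$ at scale $k<n$. Then
\[
|f(t)-f_{k+1}(ih_k)|\le\tfrac32h_k+24\sum_{j>k}h_j\le3h_k.
\]
By \eqref{e:safe}, the point $(t,f(t))$ lies in a surviving box of level $5n$. A maximal $2h_n$-separated subset of $U$ has at least $|U|/(4h_n)$ points. By \eqref{e:slope}, the corresponding boxes form a strict chain. Since $0\le f<26$, this chain is contained in $26$ unit squares. Hence
\[
\lambda^{5n}\ge a^*_{5n}\ge b^{5n}/208,
\]
and so $1-\gamma\le C/n\le Cq^2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:exponent}}

We treat the four parts in the order (c), (a), (b), (d).

\begin{proof}
Strict monotonicity follows from Lemma \ref{l:monotone} and Proposition \ref{p:A}. For $t<1$, thinning the environment by an independent one with parameter $t$ gives $a_n^*(tp)\ge t^na_n^*(p)$. So $t\lambda(d,p)\le\lambda(d,tp)\le\lambda(d,p)$ whenever $tp>b^{-d}$. This proves continuity and completes (c).

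Part (a) follows from Propositions \ref{p:gap} and \ref{p:lower} and monotonicity in $d$.

The upper bound in (b) is the inequality $\lambda\le b^dp$. For the lower bound, recall that any $N$ real numbers contain a monotone subsequence of length at least $\sqrt N$ \cite{ES35}. Order $A_n$ by the first coordinate, and apply this fact to each other coordinate in turn. We obtain at least $|A_n|^{2^{1-d}}$ boxes that form a chain after some coordinates are reflected. Each reflected environment has the same law as $\omega$, so Theorem \ref{t:limit} gives $|A_n|^{2^{1-d}}=O(\lambda^n)$ almost surely. As $|A_n|^{1/n}\to b^dp$ on survival, (b) follows.

For (d), let $E\subset A_\infty$ be totally ordered. Each $x\in E$ lies in the closure of some $B\in A_n$, and then $b^n\bl(B)=\lfloor b^nx\rfloor-e$ for some $e\in\{0,1\}^d$. The boxes arising with a fixed $e$ form a chain. So $E$ is covered by $2^dL_n=O(b^{\gamma n})$ closed boxes of level $n$, and $\dim_{\mathrm H}E\le\gamma$.

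Conversely, put mass $\lambda^{-n}$ at the lowest corner of each box of a largest chain in $A_n$. Let $\sigma$ be a weak subsequential limit of these measures. It has total mass $W$, and its support is a totally ordered subset of $A_\infty$. An open ball of radius $b^{-k}$ meets at most $3^d$ boxes of level $k$, so its $\sigma$-mass is at most $3^db^{-\gamma k}\max_{B\in\Lambda_k}W_B$. Since $\|W\|<\infty$, the Borel--Cantelli lemma shows that this maximum is $O(k)$ almost surely. On survival $W>0$, and the mass distribution principle shows that the support of $\sigma$ has dimension at least $\gamma$.
\end{proof}

\end{document}
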